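\documentclass[onecolumn,journal]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Ht}{\mathrm{H}}
\newcommand{\Tt}{\mathrm{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Massive MIMO Spectral Efficiency by Linear Regression:\\ What If the Data Symbols Are Fixed First?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bj\"ornson, Larsson, and Debbah obtained a closed-form achievable spectral efficiency (SE) for massive MIMO networks with pilot reuse and random user locations. It covers maximum ratio (MR), zero-forcing (ZF), and full-pilot ZF processing in both link directions. The usual derivations estimate the channels and then evaluate the interference user by user and scheme by scheme. This paper gives a shorter proof by conditioning on the data symbols. The antennas then deliver independent Gaussian samples, MR computes a sample covariance, ZF computes a least-squares coefficient, and one variance formula yields the entire detection error. Apart from a sum of squares, this error is concave in each user's relative channel gain, so the locations can be averaged out by inspection. Neither channel estimation theory nor Wishart matrices are needed. The result is recovered in full, including the uplink-downlink duality and the asymptotically optimal number of users, and one interference term disappears from the two ZF bounds.
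\end{abstract}

\section{Introduction}

A massive multiple-input multiple-output (MIMO) base station (BS) uses a large array to serve many user equipments (UEs) at once \cite{Marzetta2010}. It learns their channels from pilots, which occupy part of every coherence block and must be reused between cells \cite{Jose2011,Huh2012}. Each additional UE therefore brings a data stream, but also overhead and interference. Closed-form expressions for the spectral efficiency (SE) make this tradeoff explicit.

The main result of Bj\"ornson, Larsson, and Debbah \cite[Theorems 1--3]{BLD} is such an expression. It depends on the random UE locations only through two moments per pair of cells. It holds in the uplink (UL) and the downlink (DL), for maximum ratio (MR), zero-forcing (ZF), and full-pilot zero-forcing (P-ZF) processing, and it implies that half of each block should carry pilots when the array is very large. The proof first derives the minimum mean-squared error (MMSE) channel estimator. For each scheme it then evaluates the signal, noise, and per-interferer moments, using an earlier paper for MR and Wishart matrices for ZF and P-ZF. Finally, it averages four kinds of terms over the locations.

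The most economical later treatments that we know of are the textbooks \cite{Marzetta2016,Bjornson2017} and, for P-ZF, the paper \cite{Interdonato2020}. They simplify the estimator by correlating with one pilot at a time. They still split each UE's channel into an estimate and an error and collect the resulting terms, with an inverse Wishart moment for ZF. Their formulas concern fixed locations, so the averaging remains to be done. Related averages for Poisson networks are computed term by term in \cite{Bjornson2016,Pizzo2018}.

This paper asks: \emph{can the SE be derived without separating the received signal into its users?} It can, if the data symbols are held fixed while the channels are averaged. The whole received signal is then one Gaussian vector, and detection is a regression of this vector on the received pilots, with the antennas as samples. The bias of the regression is the coherent interference caused by pilot contamination, and its variance is everything else. A concavity property of the variance then takes care of the locations.

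To our knowledge, these two observations have not been used to derive the SE expressions. The tools around them are known. The variance of least squares with Gaussian regressors is classical; see Breiman and Freedman \cite{Breiman1983}, where omitted variables are absorbed into the noise much as interference is here. The description of ZF by a projection is found in \cite{Tse2005}, and the nulling of a chosen set of pilots in \cite{Huh2012,Interdonato2020}. The entropy bound goes back to M\'edard \cite{Medard2000} (see also \cite{Caire2018}), and the link between such bounds and the mean-squared error (MSE) is exploited in \cite{Miretti2021}. Our duality proof is the standard argument of \cite{Boche2002,Hunger2008}, written in terms of MSEs. We prove all of these in the form needed. The paper is organized as follows:

\begin{itemize}
\item Section \ref{sec:model} recalls the model of \cite{BLD}. The separate model with hardware impairments in \cite[Section V]{BLD} is not considered.
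\item Section \ref{sec:SE} obtains Theorems 1--3 and Corollaries 1--3 of \cite{BLD}, with a slightly better bound for ZF and P-ZF.
\item Section \ref{sec:hex} is a supplement that covers the infinite grid used in the simulations of \cite{BLD}.
\item Section \ref{sec:conclusion} concludes, and the longer proofs are collected in the appendix.
\end{itemize}

\section{System Model}
\label{sec:model}

There is a finite set $\cL$ of cells, each with an $M$-antenna BS and $K$ active single-antenna UEs. We write $u=(j,k)$ for UE $k$ in cell $j$ and $v=(l,m)$ for UE $m$ in cell $l$. Sums over $u$ or $v$ run over all UEs unless a range is given. The UE positions $\vect z=\{\vect z_v\}$ are independent, and they are identically distributed within each cell.\footnote{Independence is used implicitly when the positions are averaged in the appendix of \cite{BLD}.} Given $\vect z$, the channels $\vect h_{jv}\sim\CN(\vect 0,d_j(\vect z_v)\vect I_M)$ between BS $j$ and UE $v$ are independent. BS $j$ knows the variances $d_j(\vect z_v)>0$.

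The channels are constant during a frame of $S$ symbols, of which $B$ carry pilots. Fractions $\zeta^{\rm(ul)}$ and $\zeta^{\rm(dl)}=1-\zeta^{\rm(ul)}$ of the rest carry UL and DL data. The data symbols are independent $\CN(0,1)$ variables, and the receiver noise is white Gaussian with variance $\sigma^2>0$. Data, noise, and channels (with positions) are mutually independent. As in \cite{BLD}, codewords extend over the fading and the positions. An achievable SE is thus the mutual information between a data symbol and the receiver output, multiplied by the fraction of the frame that is used.

\subsection{Uplink}

UE $v$ transmits with power $\rho/d_l(\vect z_v)$. We take $\rho$ as the unit of power, so that this power becomes $p_v=1/d_l(\vect z_v)$ and the noise variance becomes $\nu=\sigma^2/\rho$. With data symbols $x_v$, BS $j$ receives
\begin{equation}\label{eq:UL}
\vect y_j=\sum_v\sqrt{p_v}\,\vect h_{jv}x_v+\vect n_j,\qquad \vect n_j\sim\CN(\vect 0,\nu\vect I_M).
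\end{equation}
The entries of $\sqrt{p_v}\,\vect h_{jv}$ have variance $a_{jv}$, where
\begin{equation}
a_{jv}=\frac{d_j(\vect z_v)}{d_l(\vect z_v)},\qquad \mu^{(\omega)}_{jl}=\E\{a_{jv}^{\omega}\},\quad \omega=1,2.
\end{equation}
These moments are assumed finite. Note that $a_{jv}=1$ for the UEs in cell $j$.

There are $B=\beta K$ orthogonal pilots $\boldsymbol\phi_1,\ldots,\boldsymbol\phi_B\in\mathbb C^B$ with $\|\boldsymbol\phi_b\|^2=B$. The cells are partitioned into $\beta$ groups with $K$ pilots each, and every cell assigns the pilots of its group to its $K$ UEs one-to-one. Let $\cL_j(\beta)$ be the group that contains cell $j$, let $i_v$ be the pilot index of UE $v$, and let $\cP_b=\{v:i_v=b\}$. In the pilot phase, BS $j$ receives $\vect Y_j=\sum_v\sqrt{p_v}\,\vect h_{jv}\boldsymbol\phi_{i_v}^{\Tt}+\vect N_j$, where the noise $\vect N_j$ has independent $\CN(0,\nu)$ entries.

\subsection{Downlink}

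The channels are reciprocal. If the symbol $s_v$ for UE $v=(l,m)$ is sent from BS $l$ with the precoder $\vect w_v$, then UE $u$ receives
\begin{equation}\label{eq:DL}
\tilde y_u=\sum_v\vect h_{lu}^{\Tt}\vect w_v s_v+\eta_u,\qquad \eta_u\sim\CN(0,\nu).
\end{equation}
The power spent on UE $v$ is $q_v=\E\{\|\vect w_v\|^2\,|\,\vect z\}$. As in \cite[Lemma 3]{BLD}, a UE knows the mean of its precoded channel given $\vect z$, but not the realization.

\section{Per-Cell Spectral Efficiency}
\label{sec:SE}

We first interpret the three combiners as statistical estimators. The UL, the DL, and the large-array limit are then treated in turn.

\subsection{Pilot-Based Combining as Regression}

Correlation with the $b$th pilot gives BS $j$ the vector
\begin{equation}\label{eq:r}
\vect r_{jb}=\frac{\vect Y_j\boldsymbol\phi_b^*}{B}=\sum_{v\in\cP_b}\sqrt{p_v}\,\vect h_{jv}+\frac{\vect N_j\boldsymbol\phi_b^*}{B}.
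\end{equation}
Given $\vect z$, the vectors $\vect r_{j1},\ldots,\vect r_{jB}$ are independent, with
\begin{equation}\label{eq:psi}
\vect r_{jb}\sim\CN(\vect 0,\psi_{jb}\vect I_M),\qquad \psi_{jb}=\sum_{v\in\cP_b}a_{jv}+\frac{\nu}{B}.
\end{equation}

A scheme is described by a set $\cB_j$ of pilot indices. This set is empty for MR, consists of the $K$ pilots of cell $j$ for ZF, and consists of all $B$ pilots for P-ZF. The array gain $G=M-|\cB_j|$ thus equals $M$, $M-K$, or $M-B$, and we assume that $G\ge1$. The combiner for UE $u$, with pilot $i=i_u$, is
\begin{equation}\label{eq:g}
\vect g_u=\begin{cases}\vect r_{ji}/M&\text{for MR},\\[1mm] \psi_{ji}\,\vect f_u/\|\vect f_u\|^2&\text{for ZF and P-ZF},\end{cases}
\end{equation}
where $\vect f_u$ is the component of $\vect r_{ji}$ that is orthogonal to all $\vect r_{jb}$ with $b\in\cB_j\setminus\{i\}$.

These are the combiners of \cite{BLD}, which are built from a matrix with columns $\vect r_{jb}/\psi_{jb}$. The MR combiner there is the $i$th column, which differs from \eqref{eq:g} by a scalar that depends only on $\vect z$. The ZF and P-ZF combiners there lie in the span of the columns indexed by $\cB_j$, and have inner product one with column $i$ and zero with the others. This determines them as \eqref{eq:g}.

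For any vector $\vect y$, the MR output $\vect g_u^{\Ht}\vect y$ is the sample covariance between $\vect y$ and $\vect r_{ji}$. The ZF output is the coefficient of $\vect r_{ji}/\psi_{ji}$ in a least-squares fit of $\vect y$. The following lemma, in which the indices $j$ and $u$ are dropped, gives the mean and variance of both.

\begin{lemma}\label{lem:regression}
Suppose that the $M$ rows of $[\vect r_1\,\ldots\,\vect r_B\;\vect y]$ are independent copies of a circularly symmetric Gaussian vector $(r_1,\ldots,r_B,y)$. Suppose also that the $r_b$ are independent with variances $\psi_b>0$, and put $\lambda=\E\{|y|^2\}$ and $c_b=\E\{r_b^*y\}$. Then each combiner in \eqref{eq:g} satisfies
\begin{equation}\label{eq:regression}
\E\{\vect g^{\Ht}\vect y\}=c_i,\qquad \mathrm{Var}\{\vect g^{\Ht}\vect y\}=\frac{\psi_i}{G}\bigg(\lambda-\sum_{b\in\cB}\frac{|c_b|^2}{\psi_b}\bigg).
\end{equation}
\end{lemma}
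\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\subsection{Uplink Spectral Efficiency}

BS $j$ estimates $x_u$ by $\hat x_u=\vect g_u^{\Ht}\vect y_j$. We call a combiner \emph{normalized} if $\E\{\hat x_ux_u^*\,|\,\vect z\}=1$, and we measure its quality by the MSE
\begin{equation}
D_u=\E\big\{|\hat x_u-x_u|^2\,\big|\,\vect z\big\}.
\end{equation}
An upper bound on the average MSE is all that is needed for an SE.

\begin{lemma}\label{lem:rate}
If $x\sim\CN(0,1)$, $\E\{\hat xx^*\}=1$, and $\E\{|\hat x-x|^2\}\le I$ for some $I>0$, then the mutual information between $x$ and $\hat x$ is at least $\log_2(1+1/I)$.
\end{lemma}
\begin{IEEEproof}
The error $\xi=\hat x-x$ is orthogonal to $x$. Hence $x-\hat x/(1+I)=(Ix-\xi)/(1+I)$ has second moment at most $I/(1+I)$. Since the Gaussian distribution maximizes the differential entropy $h$ for a given second moment, $h(x\,|\,\hat x)\le\log_2\big(\pi eI/(1+I)\big)$. Subtract this from $h(x)=\log_2(\pi e)$.
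\end{IEEEproof}

We can now state the main result.

\begin{theorem}\label{thm:UL}
Let $\chi=1$ for MR, and $\chi=0$ for ZF and P-ZF. Define
\begin{equation}\label{eq:Z}
\bar\psi_{jl}=\sum_{\ell\in\cL_l(\beta)}\mu^{(1)}_{j\ell}+\frac{\nu}{B},\qquad
Z_{jl}=\begin{cases}K\big(1-\mu^{(1)}_{jl}/\bar\psi_{jl}\big)&\text{if the pilots of cell $l$ are in }\cB_j,\\ K&\text{otherwise},\end{cases}
\end{equation}
and
\begin{equation}\label{eq:I}
I_j=\sum_{l\in\cL_j(\beta)\setminus\{j\}}\Bigg(\mu^{(2)}_{jl}+\chi\,\frac{\mu^{(2)}_{jl}-\big(\mu^{(1)}_{jl}\big)^2}{G}\Bigg)+\frac{\bar\psi_{jj}}{G}\bigg(\nu+\sum_{l\in\cL}\mu^{(1)}_{jl}Z_{jl}\bigg).
\end{equation}
The combiners in \eqref{eq:g} are normalized, and $\E\{D_u\}\le I_j$ for every UE $u$ in cell $j$. Consequently, cell $j$ can achieve the UL SE
\begin{equation}\label{eq:SE-UL}
\mathrm{SE}^{\rm(ul)}_j=K\zeta^{\rm(ul)}\Big(1-\frac BS\Big)\log_2\Big(1+\frac1{I_j}\Big)\quad\text{[bit/s/Hz/cell]}.
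\end{equation}
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

Theorems 1 and 2 of \cite{BLD} assert \eqref{eq:SE-UL} with $\chi=1$ for all three schemes. They follow because $\chi$ multiplies a variance, which is nonnegative. For ZF and P-ZF, the present bound is strictly better whenever $a_{jv}$ has positive variance in some cell that shares the pilots of cell $j$. A similar difference between MR and ZF appears in the bounds for Poisson networks in \cite{Pizzo2018}.

\subsection{Downlink Spectral Efficiency}

In this subsection, $\{\vect g_u\}$ can be any normalized pilot-based combiners with finite $D_u$. Every combiner whose desired channel gain has a nonzero mean can be normalized by a scalar. Define
\begin{equation}
T_{uv}=\sqrt{p_v}\,\vect g_u^{\Ht}\vect h_{jv},\qquad F_{uv}=\E\big\{|T_{uv}-\delta_{uv}|^2\,\big|\,\vect z\big\},
\end{equation}
where $\delta_{uv}$ is the Kronecker delta. By \eqref{eq:UL}, normalization means that $\E\{T_{uu}\,|\,\vect z\}=1$, and
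\begin{equation}\label{eq:D-UL}
D_u=\nu\,\E\{\|\vect g_u\|^2\,|\,\vect z\}+\sum_vF_{uv}.
\end{equation}

In the DL, we use the precoders $\vect w_v=\sqrt{t_v}\,\vect g_v^*$, where the scalars $t_v>0$ may depend on $\vect z$. UE $u$ divides \eqref{eq:DL} by its mean gain $\sqrt{t_u/p_u}$ and obtains
\[
\hat s_u=\sum_v\sqrt{t_v/t_u}\;T_{vu}s_v+\sqrt{p_u/t_u}\;\eta_u .
\]
Thus $\E\{\hat s_us_u^*\,|\,\vect z\}=1$, and the DL MSE given $\vect z$ is
\begin{equation}\label{eq:D-DL}
D^{\rm(dl)}_u=\frac1{t_u}\bigg(\nu p_u+\sum_vt_vF_{vu}\bigg).
\end{equation}

\begin{remark}[Relation to the SINRs]
Since $F_{uu}=\E\{|T_{uu}|^2\,|\,\vect z\}-1$, the reciprocals of \eqref{eq:D-UL} and \eqref{eq:D-DL} are exactly the effective signal-to-interference-and-noise ratios (SINRs) in Lemmas 2 and 3 of \cite{BLD}. Those SINRs do not change when a combiner is rescaled by a function of $\vect z$ and the transmit powers are kept fixed. Hence the next theorem is Theorem 3 of \cite{BLD}.
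\end{remark}

\begin{theorem}\label{thm:DL}
For every $\vect z$, there are $t_u>0$ such that $D_u^{\rm(dl)}=D_u$ for all $u$ and $\sum_uq_u=\sum_up_u$. With MR, ZF, or P-ZF, cell $j$ can therefore achieve the DL SE
\begin{equation}\label{eq:SE-DL}
\mathrm{SE}^{\rm(dl)}_j=K\zeta^{\rm(dl)}\Big(1-\frac BS\Big)\log_2\Big(1+\frac1{I_j}\Big)\quad\text{[bit/s/Hz/cell]}.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

\subsection{Total SE and the Large-Array Limit}

Corollaries 1--3 of \cite{BLD} now follow as they do in that paper.

\begin{corollary}\label{cor:K}
For any split between UL and DL, cell $j$ can achieve the total SE
\begin{equation}
\mathrm{SE}_j=K\Big(1-\frac{\beta K}{S}\Big)\log_2\Big(1+\frac1{I_j}\Big).
\end{equation}
For all three schemes, $I_j\to I_j^\infty=\sum_{l\in\cL_j(\beta)\setminus\{j\}}\mu^{(2)}_{jl}$ as $M\to\infty$. Fix $\beta<S$ and the cell groups. In every cell with $I_j^\infty>0$, the limiting SE is finite and is maximized over $1\le K\le S/\beta$ by an integer nearest to $S/(2\beta)$.
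\end{corollary}
\begin{IEEEproof}
Add \eqref{eq:SE-UL} and \eqref{eq:SE-DL}. In \eqref{eq:I}, only $G$ depends on $M$, and $G\to\infty$. The limit $I_j^\infty$ does not depend on $K$, while
\[
K\Big(1-\frac{\beta K}S\Big)=\frac S{4\beta}-\frac\beta S\Big(K-\frac S{2\beta}\Big)^2 .
\]
\end{IEEEproof}

\section{Infinite Hexagonal Networks}
\label{sec:hex}

The numerical study in \cite{BLD} uses an infinite hexagonal grid. The total power is then infinite, so Theorem \ref{thm:DL} does not apply as stated. The SE expressions remain valid, and the symmetry of the grid makes the DL power control explicit.

\begin{corollary}\label{cor:hex}
Theorem \ref{thm:UL} holds for countable $\cL$ if $\sum_l\big(\mu^{(1)}_{jl}+\mu^{(2)}_{jl}\big)<\infty$ for all $j$. Suppose in addition that $\cL$ is a lattice, that the cell groups are the cosets of a sublattice, that the functions $d_j$ and the UE distributions are translates of those of one cell, and that $\E\{p_u\}<\infty$. Then \eqref{eq:SE-DL} is achievable with the constant $t_u=\E\{p_u\}/\E\{\|\vect g_u\|^2\}$, which gives $\E\{q_u\}=\E\{p_u\}$.
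\end{corollary}
\begin{IEEEproof}
See the appendix.
\end{IEEEproof}

The hexagonal network of \cite{BLD} meets these conditions for every pathloss exponent larger than two.

\section{Conclusion}
\label{sec:conclusion}

This paper rederived the SE expressions of \cite{BLD} by changing the order of the expectations. With the data symbols fixed, the average over the channels is the bias and variance of one scalar estimator. The average over the data involves only second moments, and the average over the locations follows from concavity in each variable. MR, ZF, and P-ZF differ only in the set of pilots that is regressed out.

\section*{Appendix: Collection of Proofs}

\textbf{Proof of Lemma \ref{lem:regression}:}
With MR, $\vect g^{\Ht}\vect y$ is the average of $M$ independent copies of $r_i^*y$. This product has mean $c_i$, and the fourth-moment formula for circularly symmetric Gaussian variables \cite{Isserlis1918} reads $\E\{|r_i^*y|^2\}=\psi_i\lambda+|c_i|^2$. The variance of the average is thus $\psi_i\lambda/M$, as claimed.

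With ZF or P-ZF, consider the residual $\vect e=\vect y-\sum_{b\in\cB}(c_b/\psi_b)\vect r_b$. It is uncorrelated with the jointly Gaussian vectors $\{\vect r_b\}_{b\in\cB}$, and hence independent of them and of $\vect g$. Its distribution is $\CN(\vect 0,\tau\vect I_M)$ with $\tau=\lambda-\sum_{b\in\cB}|c_b|^2/\psi_b$. Since $\vect g^{\Ht}\vect r_b=\psi_i\delta_{bi}$ for $b\in\cB$, we have
\[
\vect g^{\Ht}\vect y=c_i+\vect g^{\Ht}\vect e .
\]
The last term has mean zero and variance $\tau\,\E\{\|\vect g\|^2\}=\tau\psi_i\,\E\{\psi_i/\|\vect f\|^2\}$. Given $\{\vect r_b\}_{b\ne i}$, the vector $\vect f$ is the projection of $\vect r_i\sim\CN(\vect 0,\psi_i\vect I_M)$ onto a fixed subspace, whose dimension is almost surely $G+1$. Therefore $\|\vect f\|^2/\psi_i$ is a sum of $G+1$ independent unit exponential variables, and
\[
\E\bigg\{\frac{\psi_i}{\|\vect f\|^2}\bigg\}=\int_0^\infty\frac1\theta\,\frac{\theta^Ge^{-\theta}}{G!}\,d\theta=\frac1G .
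\]

\vspace{3mm}

\textbf{Proof of Theorem \ref{thm:UL}:}
Fix $u=(j,k)$, put $i=i_u$, and drop the index $j$ from $a_{jv}$, $\psi_{jb}$, and $\cB_j$.

\emph{Channels and data.} Condition on the positions and on all data symbols. By \eqref{eq:UL} and \eqref{eq:r}, Lemma \ref{lem:regression} applies to $\vect y_j$ with
\[
\lambda=\nu+\sum_va_v|x_v|^2,\qquad c_b=\sum_{v\in\cP_b}a_vx_v .
\]
The conditional mean of $\hat x_u$ is $c_i$, so $\E\{\hat x_ux_u^*\,|\,\vect z\}=a_u=1$. The conditional MSE is $|c_i-x_u|^2$ plus the variance in \eqref{eq:regression}. Averaging it over the data, with $\E\{x_vx_{v'}^*\}=\delta_{vv'}$, gives
\begin{equation}\label{eq:D-exact}
D_u=\sum_{v\in\cP_i\setminus\{u\}}a_v^2+\frac{\Phi(\vect a)}G,\qquad
\Phi(\vect a)=\psi_i\bigg(\nu+\sum_va_v-\sum_{b\in\cB}\sum_{v\in\cP_b}\frac{a_v^2}{\psi_b}\bigg).
\end{equation}
Here each $\psi_b$ is regarded as the affine function \eqref{eq:psi} of $\vect a=\{a_v\}$. Since $a_v\le\psi_b$ for $v\in\cP_b$, we have $0\le\Phi(\vect a)\le\psi_i(\nu+\sum_va_v)$, so $\Phi(\vect a)$ is integrable.

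\emph{Positions.} For all three schemes,
\begin{equation}\label{eq:concave}
\Phi(\vect a)-\chi\sum_{v\in\cP_i}a_v^2=\psi_i\Big(\nu+\sum_va_v\Big)-\sum_{v\in\cP_i}a_v^2-\psi_i\sum_{b\in\cB\setminus\{i\}}\sum_{v\in\cP_b}\frac{a_v^2}{\psi_b}.
\end{equation}
This function is concave in each variable $a_v\ge0$ separately. If $v\in\cP_i$, it is affine in $a_v$, because the squares cancel and the double sum does not involve $a_v$. If $v\notin\cP_i$, then $\psi_i$ does not involve $a_v$, and each fraction is convex because $(a,\psi)\mapsto a^2/\psi$ is convex for $\psi>0$.

The $a_v$ are independent, so Jensen's inequality lets us replace them in \eqref{eq:concave} by their means, one at a time, without decreasing the expectation. With $\bar{\vect a}=\E\{\vect a\}$, this gives
\begin{equation}\label{eq:jensen}
\E\{\Phi(\vect a)\}\le\Phi(\bar{\vect a})+\chi\sum_{v\in\cP_i}\mathrm{Var}\{a_v\}.
\end{equation}
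The set $\cP_i$ has one UE in each cell of $\cL_j(\beta)$, and $\mathrm{Var}\{a_u\}=0$. At $\bar{\vect a}$, we have $\psi_b=\bar\psi_{jl}$ for every pilot $b$ of cell $l$, so $\Phi(\bar{\vect a})=\bar\psi_{jj}\big(\nu+\sum_l\mu^{(1)}_{jl}Z_{jl}\big)$. Hence \eqref{eq:D-exact} and \eqref{eq:jensen} give $\E\{D_u\}\le I_j$. Lemma \ref{lem:rate}, applied to each of the $K$ UEs in cell $j$, yields \eqref{eq:SE-UL}.

\vspace{3mm}

\textbf{Proof of Theorem \ref{thm:DL}:}
By \eqref{eq:D-DL}, we need a positive solution of
\begin{equation}\label{eq:balance}
t_uD_u=\nu p_u+\sum_vt_vF_{vu}\quad\text{for all }u.
\end{equation}
The matrix $\vect A$ with entries $F_{uv}/D_u$ is nonnegative, and by \eqref{eq:D-UL} all its row sums are less than one. With $\vect p$ the row vector of UL powers, the series $\boldsymbol\pi=\nu\vect p\sum_{n\ge0}\vect A^n$ therefore converges to a positive vector that satisfies $\boldsymbol\pi=\nu\vect p+\boldsymbol\pi\vect A$. Thus $t_u=\pi_u/D_u$ solves \eqref{eq:balance}.

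Now sum \eqref{eq:balance} over $u$ and insert \eqref{eq:D-UL}. The terms with $F$ cancel, which leaves $\sum_ut_u\E\{\|\vect g_u\|^2\,|\,\vect z\}=\sum_up_u$. The left side is $\sum_uq_u$. Finally, \eqref{eq:SE-DL} follows from Lemma \ref{lem:rate}, since $\E\{D_u^{\rm(dl)}\}=\E\{D_u\}\le I_j$.

\vspace{3mm}

\textbf{Proof of Corollary \ref{cor:hex}:}
Almost surely $\sum_va_v<\infty$ and $\sum_va_v|x_v|^2<\infty$, so \eqref{eq:UL} and \eqref{eq:r} are still conditionally Gaussian and \eqref{eq:D-exact} holds. Apply \eqref{eq:jensen} with all but the first $n$ entries of $\vect a$ set to zero, and let $n\to\infty$. Since $\Phi\ge0$, Fatou's lemma gives \eqref{eq:jensen} for the whole network, and Theorem \ref{thm:UL} follows as before.

On a lattice, number the UEs of each cell in the order of their pilots. A lattice translation, or a permutation of $\{1,\ldots,K\}$ applied in all cells, only relabels the pilots. Hence $t_u$ is the same for all UEs, and $\E\{F_{uv}\}$ depends only on $l-j$ and on whether $k=m$. Replacing $l-j$ by $j-l$ shows that $\sum_v\E\{F_{vu}\}=\sum_v\E\{F_{uv}\}$. By \eqref{eq:D-UL} and \eqref{eq:D-DL},
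\[
\E\{D_u^{\rm(dl)}\}=\nu\,\E\{\|\vect g_u\|^2\}+\sum_v\E\{F_{uv}\}=\E\{D_u\}\le I_j,
\]
where the expectations include the position of UE $u$ itself. Lemma \ref{lem:rate} completes the proof.

\end{document}
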